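\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\La}{\mathrm{a}}
\newcommand{\Lb}{\mathrm{b}}
\newcommand{\LF}{\mathrm{F}}
\newcommand{\LH}{\mathrm{H}}
\newcommand{\LT}{\mathrm{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\title{A parton shower with exact color, spin and Glauber phases from factorization of the observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We give a Monte Carlo solution, with weights bounded by one, of a parton shower evolution equation for the quantum density matrix. Color, spin and the Glauber phase are exact, hard splittings are included along with soft interference, and the cost grows only as a power of the number of partons. The method applies to showers without spectator recoil and to observables that are products over final state partons, such as rapidity gap vetoes. We use it to prove that, with any number of Glauber exchanges and wide angle emissions, the super-leading logarithms sum to a correction that vanishes for $\as \to 0$ at fixed $\as L$. We find the leading terms of this correction to all orders in $\as L$.
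}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

A parton shower follows a scattering event from the hard interaction to successively softer splittings. The standard event generators treat this as a classical random process. Since color and spin interfere, a more faithful description evolves a quantum density matrix. Nagy and Soper formulated such a shower \cite{NSI} and built the program \textsc{Deductor} on it \cite{Deductor}. The results of ref.~\cite{Deductor} use leading color and average over spins. The obstacle to doing better is that the size of the density matrix grows exponentially with the number of partons.

There has been much progress since then, along three lines.

The first line follows the color state of each event. \textsc{Deductor} can expand around the LC+ approximation and exponentiate the virtual phase \cite{NScolor, NSmore, NSipi}, while \textsc{CVolver} sums corrections in $1/N$, where $N$ is the number of colors \cite{CVolver1, CVolver2}. Exact virtual evolution has reached fifteen gluons \cite{Billion}. A soft shower has recently been generated with a compressed tensor network \cite{MPS}. These methods either truncate the color state or have a cost that is exponential in the multiplicity.

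The second line is the Langevin equation for Wilson lines proposed by Weigert \cite{Weigert} and completed by Hatta and Ueda \cite{HU1, HU2}. It sums non-global logarithms \cite{DS} with exact color. However, it has no hard splittings and no spin, and it omits the Glauber (or $i\pi$) phase. The last omission is noted in ref.~\cite{HU2} and remains a limitation for hadron collisions \cite{VBF}.

The third line concerns the effect of this phase. It spoils the cancellation of radiation along the beams and produces super-leading logarithms \cite{FKS}. These have been summed for one wide angle emission \cite{BNS}, including any number of Glauber exchanges \cite{BNSt, RG}. For the Drell-Yan process, they have been summed for two Glauber exchanges and any number of vetoed gluons, but without non-global logarithms \cite{DFMN}. There is also a Monte Carlo summation of the leading nonzero color contribution with two exchanges \cite{Schalch, VBF}.

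In this paper, we join the three lines. In section~\ref{sec:method}, we show that a shower with soft interference, spin dependent hard splittings and the Glauber phase maps a factorized observable into an average of factorized observables. Each factor is a small matrix with norm at most one. This gives an algorithm with bounded weights and polynomial cost. In section~\ref{sec:SLL}, we use the same representation to bound the sum of all Glauber effects in a gap probability, with all non-global logarithms present, and to find its asymptotic form, eq.~(\ref{eq:asym}). To our knowledge, neither result was available before. In section~\ref{sec:compare}, we recover results of refs.~\cite{BNS, DFMN} as special cases. All of our results are analytical.

\section{Description of the method}
\label{sec:method}

\subsection{Splitting operators}

We put the momenta on a grid. A final state parton has a label $x$, giving its flavor and momentum, in a finite set $X$. We treat the two incoming partons, a and b, as a \emph{single} object. Its label $z$, in a finite set $Z$, gives both flavors and both momentum fractions. We write $y$ for a label of either kind and $\mathcal H_y$ for the associated color and spin space.

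A configuration is a list $C = (y_1,\dots,y_n)$ with $y_1 \in Z$ and the other labels in $X$. At shower time $t$, with $0 \le t \le t_\LF$, the state assigns to each $C$ a positive matrix $\rho_C(t)$ on $\mathcal H_{y_1}\otimes\cdots\otimes\mathcal H_{y_n}$. At $t=0$, it is the density matrix $\rho_\LH$ of one hard configuration, with $\tr \rho_\LH = 1$. Sums over hard configurations follow by linearity.

The evolution has three ingredients, each a bounded and piecewise continuous function of $t$.

First, a soft gluon with a label $k$ in a set $K \subset X$ can be emitted coherently by all of the partons. The operator for this is
\begin{equation}
\label{eq:soft}
S_k = \sum_\alpha J^{k\alpha}\otimes|\alpha\rangle\;,
\qquad
J^{k\alpha} = \sum_{i=1}^n j^{k\alpha}_{y_i}\;.
\end{equation}
Here $\alpha = (c,\lambda)$ gives the color and linear polarization of the gluon, and $j^{k\alpha}_y$ is a Hermitian matrix on $\mathcal H_y$. In QCD it is the eikonal current,
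\begin{equation}
\label{eq:current}
j^{k\alpha}_x = \left[\ab\,\frac{\Delta\Omega_k}{4\pi}\right]^{1/2}
\frac{\varepsilon_\lambda(k)\cdot p_x}{n_k\cdot p_x}\; T_x^c\;,
\qquad \ab = \frac{\as}{\pi}\;,
\end{equation}
during the times at which $k$ can be emitted. The gluon has lightlike direction $n_k$ and occupies a solid angle $\Delta\Omega_k$. We set the current to zero if $x$ is in the same angular cell as $k$. The current $j_z$ is the sum of the currents of a and b, with all color charges counted as outgoing.

Second, there are local splittings $\nu: y \to y' + x$, where $y'$ is of the same kind as $y$. Each has an amplitude in color and spin space,
\begin{equation}
V_\nu : \mathcal H_y \to \mathcal H_{y'}\otimes\mathcal H_x\;,
\qquad
\Gamma_y = \sum_{\nu\ {\rm from}\ y} V_\nu^\dagger V_\nu\;.
\end{equation}
For an initial state splitting, $V_\nu$ contains the square root of the usual ratio of parton distribution functions.

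Third, there is a Hermitian matrix $H_z$ on $\mathcal H_z$. We set $H_x = 0$. For massless partons, color conservation reduces all of the one loop virtual phases to \cite{FKS, BNS}
\begin{equation}
\label{eq:glauber}
H_z = 2\pi\ab\; T_\La\cdot T_\Lb\;.
\end{equation}

An observable is a collection of matrices $F_C$, with expectation value $(F|\rho) = \sum_C \tr F_C\rho_C$. The evolution equation is $d(F|\rho)/dt = (\mathcal L F|\rho)$, with
\begin{equation}
\label{eq:evolution}
(\mathcal L F)_C = i[H_{y_1},F_C]
+ \sum_{A}\Big(A^\dagger F_{C'} A - \tfrac12\{A^\dagger A, F_C\}\Big)\;.
\end{equation}
The sum runs over the $S_k$ and over the $V_\nu$ acting on each entry of $C$, and $C'$ is the configuration after the splitting. As usual, $\rho(t)$ is defined as the sum over histories with finitely many splittings separated by no-splitting operators. The Lindblad form of the soft part is discussed in refs.~\cite{Neill, MPS}.

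We measure the size of the rates by a number $\Lambda$ such that, for all $y$ and $t$,
\begin{equation}
\label{eq:Lambda}
\sum_{k,\alpha}\tr\,(j_y^{k\alpha})^2 + \|\Gamma_y\| + \|H_y\| \le \Lambda\;.
\end{equation}
Throughout, $\|\cdot\|$ is the operator norm.

\subsection{Momentum conservation, ordering and masses}
\label{sec:limits}

Eq.~(\ref{eq:evolution}) makes no approximation in color or spin, but its kinematics are simpler than those of \textsc{Deductor} in two ways. A local splitting can share momentum between the daughters in any manner, but the other partons do not recoil, and no parton recoils against a coherently emitted gluon. Also, the time of a coherent emission can depend only on the emitted gluon. One can order in its energy or in its transverse momentum relative to the beams, but not in the virtuality of the emitter. Subject to these restrictions, the results of this section hold for any division of phase space between the $S_k$ and the $V_\nu$. We do not address which division is best.

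Quark masses are allowed in both $j$ and $V$. A pair of massive partons has an additional, velocity dependent phase. For heavy quarks from the hard process, one can include it by adding those quarks to the object $z$. For massive quarks created in the shower, it is not included.

\subsection{Reality condition and observables}

We need one property of the final state amplitudes. Let $\bar x$ be the antiparticle of $x$ with the same momentum. We assume that there are antiunitary maps $\Theta:\mathcal H_x \to \mathcal H_{\bar x}$, with $\Theta^2 = \pm1$, such that
\begin{itemize}
\item on a gluon, $\Theta$ is complex conjugation in the basis $|\alpha\rangle$;
\item $\Theta j_x^{k\alpha}\Theta^{-1} = -j_{\bar x}^{k\alpha}$;
\item $V \to (\Theta\otimes\Theta)V\Theta^{-1}$ permutes the final state $V_\nu$, up to phases.
\end{itemize}
This is CPT symmetry for amplitudes with no absorptive part. It holds for eq.~(\ref{eq:current}) and for tree level splitting amplitudes such as those of ref.~\cite{NSI}.\footnote{The conjugate representation has generators $-(T^c)^*$. With linear polarizations, the three gluon vertex is real up to a constant phase. In the Majorana representation, $\gamma_5\gamma^\mu\gamma_5 = (\gamma^\mu)^*$, so replacing each spinor $\psi$ by $\gamma_5\psi^*$ conjugates any spinor string built from real vectors and masses. Following this with charge conjugation gives $\Theta$.}

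We calculate the generating functional
\begin{equation}
\label{eq:sigma}
\sigma[u] = \sum_C \tr\rho_C(t_\LF)\prod_{i=2}^n u_{y_i}\;,
\qquad -1\le u_x = u_{\bar x}\le 1\;.
\end{equation}
Taking $u_x = 0$ in some region and $u_x = 1$ elsewhere gives a gap probability. Taking $u_x = e^{-\beta v_x}$, with $\beta, v_x \ge 0$, gives the Laplace transform of the distribution of an additive quantity $\sum v_x$. It is convenient to define $u_z = 1$.

\subsection{Evolution of a factorized observable}

We evolve from the soft end of the shower to the hard end, using $s = t_\LF - t$. We keep one matrix $O_y(s)$ on $\mathcal H_y$ for each label. Call such a set of matrices \emph{admissible} if
\begin{equation}
\|O_y\|\le 1\;,\qquad O_{\bar x} = \Theta O_x\Theta^{-1}\;.
\end{equation}
In an admissible set, each gluon matrix $O_k$ is a real contraction. It can therefore serve as the correlation matrix of two real noises. Given independent standard Brownian motions $\xi_k^\alpha$ and $\zeta_k^\alpha$, define
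\begin{equation}
\label{eq:noise}
d\eta_k = O_k^T\,d\xi_k + (1 - O_k^TO_k)^{1/2}\,d\zeta_k
\end{equation}
in the It\^o sense. Then $\eta$ is also a standard Brownian motion, and $d\xi_k^\alpha\,d\eta_l^\beta = \delta_{kl}\,O_k^{\alpha\beta}\,ds$. Our equation is
\begin{equation}
\label{eq:langevin}
\begin{split}
dO_y ={}& i\sum_{k,\alpha}\Big(j_y^{k\alpha}O_y\circ d\xi_k^\alpha - O_y\,j_y^{k\alpha}\circ d\eta_k^\alpha\Big)
\\&
+\Big(i[H_y,O_y] - \tfrac12\{\Gamma_y,O_y\}
+ \sum_{\nu:\,y\to y'+x}V_\nu^\dagger(O_{y'}\otimes O_x)V_\nu\Big)\,ds\;,
\end{split}
\end{equation}
with $O_y(0) = u_y\,1$. The symbol $\circ$ denotes the Stratonovich product.

We will show that \emph{eq.~(\ref{eq:langevin}) has an admissible solution, and that every admissible solution gives}
\begin{equation}
\label{eq:main}
\sigma[u] = \E\, W\;,\qquad
W = \tr\Big[\rho_\LH\bigotimes_{i\,\in\,{\rm hard}}O_{y_i}(t_\LF)\Big]\;,
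\qquad |W|\le1\;.
\end{equation}
Here $\E$ is the average over the noise. The bound on $W$ is immediate from admissibility.

Two parts of eq.~(\ref{eq:langevin}) are familiar. If $V = H = 0$ and $u$ takes only the values 0 and 1, the nonzero $O_x$ are unitary Wilson lines, and we have the equation of refs.~\cite{Weigert, HU1}. The last term is an averaged form of the recursion for decay matrices of Collins and Knowles \cite{Collins, Knowles}. The two can be combined because eq.~(\ref{eq:noise}) needs only a contraction rather than a Wilson line. The phase can be added because $O_z$ never enters eq.~(\ref{eq:noise}). Thus $O_z$ need not be real, and it need not factor into a part for a and a part for b.

\subsection{The weights are bounded}
\label{sec:bounded}

The admissible sets form a compact convex set. Let $\hat O$ be the admissible set nearest to $O$ in the Euclidean metric. For the moment, replace $O$ by $\hat O$ in eq.~(\ref{eq:noise}) and in the last term of eq.~(\ref{eq:langevin}). In It\^o form, the resulting equation has continuous coefficients of at most linear growth. Such an equation has a weak solution for all times (ref.~\cite{IW}, chapter IV, section 2). We show that this solution is admissible, so that the replacement has no effect.

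Fix $y$ and define $G_\xi$ by
\begin{equation}
dG_\xi = \Big(i\sum_{k,\alpha}j_y^{k\alpha}\circ d\xi_k^\alpha + (iH_y - \tfrac12\Gamma_y)\,ds\Big)G_\xi\;,
\qquad G_\xi(0) = 1\;.
\end{equation}
Define $G_\eta$ in the same way using $\eta$, and write $G(s,s') = G(s)G(s')^{-1}$. Variation of constants gives
\begin{equation}
\label{eq:duhamel}
O_y(s) = u_y\,G_\xi(s)G_\eta(s)^\dagger
+ \int_0^s\!ds'\sum_\nu G_\xi(s,s')\,V_\nu^\dagger(\hat O_{y'}\otimes\hat O_x)V_\nu\,G_\eta(s,s')^\dagger\;.
\end{equation}
Since $j$ is Hermitian and the noise is real, each $G$ obeys $d(G^\dagger G) = -G^\dagger\Gamma_yG\,ds$. Hence its singular values are at least $e^{-\Lambda s/2}$. Also $\partial_{s'}[G(s,s')G(s,s')^\dagger] = G(s,s')\Gamma_yG(s,s')^\dagger$, so that any unit vector $\phi$ satisfies
\begin{equation}
\label{eq:sumrule}
\|G(s)^\dagger\phi\|^2 + \int_0^s\!ds'\sum_\nu\|V_\nu G(s,s')^\dagger\phi\|^2 = 1\;.
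\end{equation}
Take the matrix element of eq.~(\ref{eq:duhamel}) between unit vectors $\phi$ and $\psi$, and use $\|\hat O_{y'}\otimes\hat O_x\|\le1$. The Cauchy-Schwarz inequality and eq.~(\ref{eq:sumrule}) bound its modulus by $1 - (1-|u_y|)\,\|G_\xi^\dagger\phi\|\,\|G_\eta^\dagger\psi\|$. Therefore
\begin{equation}
\label{eq:contraction}
\|O_y(s)\| \le 1 - (1-|u_y|)\,e^{-\Lambda s}\le 1\;.
\end{equation}
Finally, the reality condition implies that $\Theta O_x\Theta^{-1}$ obeys the same linear equation as $O_{\bar x}$, with the same source and initial value. The two are then equal, and $O$ is admissible.

\subsection{The average is exact}
\label{sec:exact}

Take any admissible solution and set $F_C = \bigotimes_i O_{y_i}$. By the product rule, the noise terms in $dF_C$ are
\begin{equation}
i\sum_{k,\alpha}\big(J^{k\alpha}F_C\circ d\xi_k^\alpha - F_CJ^{k\alpha}\circ d\eta_k^\alpha\big)\;.
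\end{equation}
On conversion to It\^o form, they give the drift
\begin{equation}
\label{eq:ito}
\sum_{k,\alpha,\beta}J^{k\alpha}F_CJ^{k\beta}\,O_k^{\alpha\beta}
-\tfrac12\sum_{k,\alpha}\{(J^{k\alpha})^2,F_C\}
= \sum_k\Big(S_k^\dagger(F_C\otimes O_k)S_k - \tfrac12\{S_k^\dagger S_k,F_C\}\Big)\;.
\end{equation}
This is the coherent part of $\mathcal LF$. The second line of eq.~(\ref{eq:langevin}), applied to each factor in turn, gives the rest. The It\^o integrals have bounded integrands and average to zero. Thus $\bar F = \E F$ obeys $d\bar F/ds = \mathcal L\bar F$, with $\|\bar F_C\|\le1$.

Write this as an integral equation by factoring out the no-splitting operators, and iterate $m$ times starting at the hard process. This expresses $\E W$ as the contribution to eq.~(\ref{eq:sigma}) from histories with fewer than $m$ splittings, plus a remainder. The remainder is $\bar F$ evaluated in the states reached just after splitting $m$. Its modulus is at most
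\begin{equation}
\label{eq:remainder}
p_m\,\sup_{s}\,\sup_{C:\,n>m}\|\bar F_C(s)\|\;,
\end{equation}
where $p_m \le 1$ is the probability of at least $m$ splittings before $t_\LF$. Eq.~(\ref{eq:main}) follows if $p_m\to0$. This needs an argument, since the coherent rate can grow like $n^2$.

Consider first $u_x = r$ for all $x$, with $0<r<1$. By eq.~(\ref{eq:contraction}), the supremum in eq.~(\ref{eq:remainder}) falls geometrically with $m$, so eq.~(\ref{eq:main}) holds for this $u$. Now define $D = \sum_y{\rm Re}\tr(1-O_y)$. The Hermitian part of $1-O_y$ is positive, so it is $\cO(D)$. Furthermore, $\tr(1-O_y)^\dagger(1-O_y)\le2D$.

The It\^o drift of $\sum_y\tr O_y$ is a polynomial $b(O)$ with $b(1)=0$ and $b(O^\dagger) = b(O)^*$. In its expansion about $O=1$, the term linear in the anti-Hermitian part of $1-O$ is therefore imaginary, and all other terms are $\cO(D)$. Thus $d\,\E D/ds\le{\rm const}\times\E D$, with a constant independent of $r$. It follows that $\E D\to0$, and hence $\E W\to1$, as $r\to1$. But the limit of $\sigma[r]$ is the total probability of finite histories. This probability is then 1, so $p_m\to0$. This completes the derivation of eq.~(\ref{eq:main}).

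\subsection{The algorithm and its cost}
\label{sec:cost}

Divide the evolution into $M$ steps of length $\delta = t_\LF/M\le1/\Lambda$. We take $j$, $V$ and $H$ to be constant within each step, as they are if the shower time is binned along with the momenta. A step has two parts. First, for all $y$ at once, replace
\begin{equation}
\label{eq:step1}
O_y\to B_y^\dagger O_yB_y + \delta\sum_\nu V_\nu^\dagger(O_{y'}\otimes O_x)V_\nu\;,
\qquad B_y = (1-\delta\,\Gamma_y)^{1/2}e^{-i\delta H_y}\;,
\end{equation}
where in the second term each $V_\nu$ is to be multiplied on the right by $e^{-i\delta H_y}$ as well. Second, draw standard normal vectors $\xi_k$ and $\zeta_k$, form $\eta_k$ as in eq.~(\ref{eq:noise}), and replace
\begin{equation}
\label{eq:step2}
O_y\to\exp\Big(i\sqrt\delta\sum_{k,\alpha}j_y^{k\alpha}\xi_k^\alpha\Big)\,O_y\,
\exp\Big(-i\sqrt\delta\sum_{k,\alpha}j_y^{k\alpha}\eta_k^\alpha\Big)\;.
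\end{equation}
The first part compresses a contraction by an isometry and the second multiplies it by unitary matrices. Both respect $\Theta$. Thus $|W|\le1$ at any step size.

We now bound the bias. In what follows, the implied constants are pure numbers. On configurations with $n$ entries, $\mathcal L$ is $\cO(\Lambda n^2)$. Exact evolution does not increase $\sup_C\|F_C\|$, so by Taylor's theorem an exact step gives
\begin{equation}
\label{eq:local}
F_C\to F_C + \delta\,(\mathcal LF)_C + \cO(\delta^2\Lambda^2n^4)\;.
\end{equation}

The averaged step of the algorithm has the same form. Eq.~(\ref{eq:step1}) changes each factor by $\delta$ times the second line of eq.~(\ref{eq:langevin}), with error $\cO(\delta^2\Lambda^2)$. The error in the product is $\cO(\delta^2\Lambda^2n^2)$. Eq.~(\ref{eq:step2}) maps $F_C$ to $e^{i\sqrt\delta J\cdot\xi}F_Ce^{-i\sqrt\delta J\cdot\eta}$. The terms of first and third order in $\sqrt\delta$ average to zero, and the second order term averages to $\delta$ times eq.~(\ref{eq:ito}). The remainder is at most $\delta^2\,\E(\|J\cdot\xi\|+\|J\cdot\eta\|)^4/24$. This is at most $2\delta^2\Lambda^2n^4$, because eq.~(\ref{eq:Lambda}) gives $\E\|j_y\cdot\xi\|^4\le3\Lambda^2$. The cross term between the two parts is $\cO(\delta^2\Lambda^2n^3)$.

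Choose $n_*$ at least as large as the $n$ of the hard process, and let $p_*$ be the probability that the exact shower ends with $n>n_*$. Let $F^{(m)}$ be the averaged product after running the algorithm from $t_\LF$ down to $t = m\delta$. Let $a_m$ be the part of $(F^{(m)}|\rho(m\delta))$ with $n\le n_*$. Since $n$ never decreases, eq.~(\ref{eq:local}) shows that $|a_m-a_{m+1}|$ is at most $\cO(\delta^2\Lambda^2n_*^4)$ plus the probability of crossing $n_*$ in that step. We have $a_0 = \E W$ and $|a_M-\sigma[u]|\le p_*$. Summing over $m$ gives
\begin{equation}
\label{eq:bias}
\big|\E W-\sigma[u]\big|\le 2p_* + \cO\big(\Lambda^2t_\LF^2\,n_*^4/M\big)\;.
\end{equation}

Each step takes $\cO(|X\cup Z|\,|K|+N_V)$ operations on matrices of fixed size, where $N_V$ is the number of local splittings. Since $|W|\le1$, it suffices to take $\epsilon^{-2}$ runs for a statistical error $\epsilon$. Choosing $n_*$ so that $p_*\le\epsilon$, we obtain $\sigma[u]$ with absolute error $\cO(\epsilon)$ in
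\begin{equation}
\label{eq:cost}
\cO\Big(\big(|X\cup Z|\,|K|+N_V\big)\,(1+\Lambda t_\LF)^2\,n_*^4\,\epsilon^{-3}\Big)
\end{equation}
operations, plus one contraction with $\rho_\LH$ per run. The storage does not depend on $n_*$.

\section{The size of the super-leading logarithms}
\label{sec:SLL}

\subsection{Settings and results}
\label{sec:settings}

We now specialize to massless incoming partons, with the current (\ref{eq:current}) and the phase (\ref{eq:glauber}). We take $t = \ln(\mu_{\rm h}/k_\LT)$, where $\mu_{\rm h}$ is the hard scale, and we stop at the veto scale $Q_0$, so that $t_\LF = L = \ln(\mu_{\rm h}/Q_0)$.

The grid $K$ covers a finite range of rapidities. As in refs.~\cite{BNS, DFMN}, radiation beyond this range is treated as exactly collinear to a beam. Thus the labels $x$ emitted in local initial state splittings are \emph{beam partons}. They are massless, move along the incoming parton that emitted them, have $u_x=1$, and have no local splittings. They do radiate into $K$. Each initial state splitting conserves color. The soft-collinear one is
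\begin{equation}
\label{eq:softcoll}
V = \sqrt{2\ab(t)\,t}\;\sum_c T_\La^c\otimes|c\rangle\;,
\end{equation}
and similarly for b. The factor $t$ is the available rapidity interval. Eqs.~(\ref{eq:current}), (\ref{eq:glauber}) and (\ref{eq:softcoll}) are the three terms of the anomalous dimension of ref.~\cite{BNS}, with the grid regulating the wide angle term. We also allow hard collinear initial state splittings, any final state splittings, and any $u_x$ away from the beams.

From here on, $\as$ and $\ab$ without an argument are evaluated at $t=0$, and we assume $\ab\le1$. Let $\sigma_0$ be $\sigma[u]$ with the phase turned off, and let $\sigma_1$ be the term with exactly one Glauber exchange.

Our first result is a bound. \emph{If $\ab\le\ab(t)\le\kappa\ab$, then for every $L$}
\begin{equation}
\label{eq:bound}
|\sigma_1|\le c\sqrt{\as}\;,\qquad
|\sigma-\sigma_0-\sigma_1|\le c\,\as\big[1+\ln(1+\as L^2)\big]\;,
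\end{equation}
\emph{where $c$ depends only on $N$ and $\kappa$.} In particular, $c$ is independent of the hard process, the grid, the veto region and the hard splittings.

Our second result gives the leading terms. Let $\as\to0$ at fixed $\as L>0$ and fixed hard process. Assume that $0\le\ab(t)-\ab = \cO(\ab^2t)$, which allows for a fixed or a running coupling. Assume also that, apart from eq.~(\ref{eq:softcoll}), the rates in eq.~(\ref{eq:Lambda}) are $\cO(\ab)$. \emph{Then}
\begin{equation}
\label{eq:asym}
\sigma = \sigma_0 + \pi\sqrt{\frac{\as}{N}}\;\mathcal B
- \frac{2\pi\,C_\La C_\Lb}{N(N^2-1)}\;\as\ln\frac1\as\;\big(\sigma_0-\sigma_+\big) + \cO(\as)\;.
\end{equation}
Here $C_\La$ and $C_\Lb$ are the Casimirs of the partons entering the hard process. The number $\sigma_+$ is $\sigma_0$ for the same hard state with two extra gluons added, one along each beam, coupled to a color singlet. Finally,
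\begin{equation}
\label{eq:B}
\mathcal B = i\tr\big(\rho_\LH\,[T_\La\cdot T_\Lb,\bar F_0]\big)\;,
\end{equation}
where $\bar F_0$ is the evolved observable without the phase, so that $\sigma_0 = \tr\rho_\LH\bar F_0$. The three coefficients contain the non-global logarithms to all orders, but none of them involves the phase.

Suppose that there are no hard splittings and that $\rho_\LH$, summed over spins, is real in a color flow basis. This is so for QCD Born processes \cite{RG}. The color operators are real in such a basis, so complex conjugation changes only the sign of $H$. In this case $\sigma_1 = \mathcal B = 0$.

\subsection{Removing the noise}

For the rest of this section, we label all processes by $t$, so that they start at $t=L$ and end at $t=0$.

An incoming parton and a beam parton that move along the same direction have the same eikonal factor. Hence their noise terms generate the same color rotations. Let $g = (g_\La,g_\Lb)$ be the element of ${\rm SU}(N)\times{\rm SU}(N)$ generated by $\xi$ along the two beams, and let $h$ be the element generated by $\eta$. Let $R_y$ denote the representation on $\mathcal H_y$. For a beam parton, eq.~(\ref{eq:langevin}) gives $O_x = R_x(U)$, with $U = gh^{-1}$. For the incoming pair, define $Y_z$ by
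\begin{equation}
O_z = R_z(g)\,Y_z\,R_z(h)^\dagger\;.
\end{equation}
Color conservation says that $V_\nu R_z(g) = [R_{z'}(g)\otimes R_x(g)]V_\nu$. Thus $g$ and $h$ cancel from the splitting terms. For each realization of the noise, $Y$ obeys an ordinary differential equation,
\begin{equation}
\label{eq:Y}
-\frac{dY}{dt} = 2\pi\ab(t)\,\mathcal G(t)Y + 2\ab(t)\,t\;\mathcal DY + \mathcal C(t)Y\;,
\qquad Y(L)=1\;.
\end{equation}
The three maps are
\begin{equation}
\begin{split}
\mathcal GY ={}& i\,(M_gY-YM_h)\;,\qquad M_g = R(g)^\dagger\,T_\La\cdot T_\Lb\,R(g)\;,
\\
\mathcal DY ={}& -\tfrac12[T_\La^c,[T_\La^c,Y]]-\tfrac12[T_\Lb^c,[T_\Lb^c,Y]]\;,
\\
(\mathcal CY)_z ={}& \sum_{{\rm hard}\ \nu}\Big(V_\nu^\dagger(Y_{z'}\otimes1)V_\nu-\tfrac12\{V_\nu^\dagger V_\nu,Y_z\}\Big)\;.
\end{split}
\end{equation}
We use the norm $\|Y\| = \max_z\|Y_z\|$. By section~\ref{sec:bounded}, $\|Y\|\le1$. Eq.~(\ref{eq:main}) reads $\sigma = \E\,\omega(Y(0))$, where
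\begin{equation}
\label{eq:omega}
\omega(Y) = \tr\Big[\rho_\LH\Big(R_z(g)Y_zR_z(h)^\dagger\otimes\bigotimes_{i\ge2}O_{y_i}\Big)\Big]_{t=0}\;,
\qquad|\omega(Y)|\le\|Y\|\;.
\end{equation}
Neither the noise nor the final state matrices depend on $O_z$, so the same $\omega$ applies with and without the phase. Without it, $Y=1$ solves eq.~(\ref{eq:Y}), which is the statement of color coherence. Thus $\sigma_0 = \E\,\omega(1)$.

\subsection{The bound}

The mechanism is the one known as the quantum Zeno effect. The phase moves $Y$ away from the unit matrix, and radiation along the beams damps the displacement at a rate that grows with $t$.

Let $P$ be the normalized partial trace over the colors of a and b, times the unit color matrix. This is the average over conjugations by ${\rm SU}(N)\times{\rm SU}(N)$. We write $Y_\perp = (1-P)Y$, and we use $\lesssim$ for inequalities up to constants that depend only on $N$ and $\kappa$. We need three facts.
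\begin{itemize}
\item The map $-2\mathcal D$ is the sum of the two Casimirs of the conjugation action.\footnote{This form of the collinear operator appears in ref.~\cite{DFMN}. Its eigenvalue $N$ between Glauber exchanges was found in ref.~\cite{BNS}.} It vanishes on the range of $P$. The smallest nonzero Casimir that occurs is that of the adjoint, $N$. Since the matrices have bounded size, $\|e^{\tau\mathcal D}(1-P)\|\lesssim e^{-N\tau/2}$. The matrix $\mathcal G1 = i(M_g-M_h)$ is adjoint on both legs, so $\mathcal D\mathcal G1 = -N\mathcal G1$.
\item The propagator $\mathcal K(t,t')$ generated by $\mathcal C$ is completely positive and maps 1 to 1, so it has norm 1. It commutes with the conjugation action, and therefore with $\mathcal D$ and $P$.
\item We have $\|\mathcal G\|\lesssim1$. Since $T_\La\cdot T_\Lb$ is traceless, $P\mathcal GP=0$.
\end{itemize}

Define $\tau(t,t') = \int_t^{t'}2\ab(v)\,v\,dv$, so that $\tau\ge\ab\,(t'^2-t^2)$. Using these facts, we can write eq.~(\ref{eq:Y}) as
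\begin{align}
\label{eq:Yperp}
Y_\perp(t) &= 2\pi\int_t^L\!dt'\,\ab(t')\,\mathcal K(t,t')\,e^{\tau(t,t')\mathcal D}\,(1-P)\,\mathcal G(t')Y(t')\;,
\\
\label{eq:PY}
PY(t)-1 &= 2\pi\int_t^L\!dt'\,\ab(t')\,\mathcal K(t,t')\,P\,\mathcal G(t')Y_\perp(t')\;.
\end{align}
Define also
\begin{equation}
\varphi(t) = \frac{\sqrt\ab}{1+\sqrt\ab\,t}\;,\qquad
\ell = \int_0^L\!dt\,\varphi(t) = \ln(1+\sqrt\ab\,L)\;.
\end{equation}
With $v = t'-t$, we have $t'^2-t^2 = v^2+2tv$. Keeping whichever of the two terms gives the better bound, we find for $p = 0,\frac12,1$
\begin{equation}
\label{eq:moments}
\int_t^\infty\!dt'\,\ab\,[\ab(t'-t)]^p\,e^{-N\ab(t'^2-t^2)/2}\lesssim\varphi(t)^{1+p}\;.
\end{equation}

Since $\|Y\|\le1$, eq.~(\ref{eq:Yperp}) gives $\|Y_\perp(t)\|\lesssim\varphi(t)$. Eq.~(\ref{eq:PY}) then gives $\|PY(t)-1\|\lesssim\ab\ell$. The term in $Y$ of first order in the phase is
\begin{equation}
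\label{eq:Y1}
Y_1(t) = 2\pi\int_t^L\!dt'\,\ab(t')\,e^{-N\tau(t,t')}\,\mathcal K(t,t')\,\mathcal G(t')1\;,
\qquad\|Y_1(t)\|\lesssim\varphi(t)\;.
\end{equation}
Subtracting this from eq.~(\ref{eq:Yperp}) replaces $Y(t')$ by $Y(t')-1$. Since $\varphi$ is decreasing, we obtain
\begin{equation}
\label{eq:rest}
\|Y_\perp(t)-Y_1(t)\|\lesssim\varphi(t)\,[\varphi(t)+\ab\ell]\;.
\end{equation}
At $t=0$, then, $\|Y_1\|\lesssim\sqrt\ab$ and $\|Y-1-Y_1\|\lesssim\ab(1+\ell)$ for every realization of the noise. Applying $\E\,\omega$ proves eq.~(\ref{eq:bound}).

\subsection{The leading terms}

We now make the assumptions that precede eq.~(\ref{eq:asym}). Implied constants may depend on $\as L$, on the hard process and on the constants in those assumptions. We have
\begin{equation}
\label{eq:slow}
\mathcal K(t,t') = 1+\cO\big(\ab(t'-t)\big)\;,\qquad
\E\|g(t)-g(t')\| = \cO\big(\sqrt{\ab(t'-t)}\big)\;,
\end{equation}
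and the same estimate holds for $h$.

We first need the function
\begin{equation}
\chi(t) = 2\pi\int_t^L\!dt'\,\ab(t')\,e^{-N\tau(t,t')}\;.
\end{equation}
Fixing the coupling changes the integrand by $\cO(\ab^2t')\,e^{-N\ab(t'^2-t^2)/2}$. By eq.~(\ref{eq:moments}), this changes $\chi$ by $\cO(\ab t\varphi+\varphi^2) = \cO(\ab)$. With a fixed coupling, the integrals are Gaussian. Setting $w = N\ab L^2$, we find
\begin{equation}
\label{eq:chi}
\begin{split}
\chi(0) ={}& \pi\sqrt{\as/N}+\cO(\as)\;,
\\
2\pi\int_0^L\!dt\,\ab(t)\chi(t)
={}& \frac{4\pi^2\ab}{N}\int_0^{\sqrt w}\!dq\,e^{-q^2}\!\int_0^q\!dq'\,e^{q'^2}+\cO(\as)
= \frac{\pi\as}{N}\ln\frac1\as+\cO(\as)\;.
\end{split}
\end{equation}
In the last step, the integrand in $q$ is $1/(2q)+\cO(q^{-3})$ at large $q$.

Consider the contribution from $Y_\perp(0)$. By eq.~(\ref{eq:rest}), we can replace it by $Y_1(0)$ with error $\cO(\ab)$. In eq.~(\ref{eq:Y1}) we then use
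\begin{equation}
\E\,\omega\big(\mathcal K(0,t')\,\mathcal G(t')1\big) = \E\,\omega\big(\mathcal G(0)1\big)+\cO(\ab t')\;.
\end{equation}
To see this, drop $\mathcal K$ by eq.~(\ref{eq:slow}). Then evaluate eq.~(\ref{eq:omega}) at time $t$ instead of 0, with argument $\mathcal G(t')1-\mathcal G(t)1$. This quantity vanishes at $t=t'$. It is a polynomial in the bounded matrices $g$, $h$ and $O_{y_i}$ and their adjoints, so its It\^o drift is $\cO(\ab)$, and its average at $t=0$ is $\cO(\ab t')$. By eq.~(\ref{eq:moments}), the error integrates to $\cO(\ab)$. Now $R(g)(M_g-M_h)R(h)^\dagger = [T_\La\cdot T_\Lb,R(U)]$, so $\E\,\omega(\mathcal G(0)1) = \mathcal B$. The contribution is $\chi(0)\mathcal B+\cO(\ab)$, which is the second term of eq.~(\ref{eq:asym}).

Consider next $PY(0)-1$. Eqs.~(\ref{eq:moments})--(\ref{eq:slow}) give
\begin{equation}
\E\big\|Y_\perp(t)-\chi(t)\,\mathcal G(t)1\big\| = \cO\big(\varphi^{3/2}+\ab\ell\varphi\big)\;.
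\end{equation}
In eq.~(\ref{eq:PY}), this error contributes $\cO(\ab^{5/4}+\ab^2\ell^2)$. For the main term, we use the fact that the normalized trace of $T_\La^cT_\La^d$ is $C_\La\delta^{cd}/(N^2-1)$, and similarly for b. This gives
\begin{equation}
\label{eq:GG}
P\,\mathcal G\mathcal G1 = -P\big[(M_g-M_h)^2\big] = -\frac{2C_\La C_\Lb}{N^2-1}\,(1-\mathcal S)\;,
\qquad
\mathcal S = \frac{\tr_{\rm adj}U_\La U_\Lb^\dagger}{N^2-1}\;.
\end{equation}
We can replace $\mathcal K(0,t)$ by 1 and $\mathcal S(t)$ by $\mathcal S(0)$. Indeed, since $\chi\lesssim\varphi\le1/t$, the mean error is of order $\ab\int_0^Ldt\,(\ab t+\sqrt{\ab t})/t = \cO(\ab)$. With eq.~(\ref{eq:chi}), we obtain
\begin{equation}
\E\,\omega\big(PY(0)-1\big) = -\frac{2\pi\,C_\La C_\Lb}{N(N^2-1)}\,\as\ln\frac1\as\;\E\big[(1-\mathcal S(0))\,\omega(1)\big]+\cO(\as)\;.
\end{equation}
Finally, $\mathcal S(0)$ is the factor that a singlet pair of beam gluons contributes to $W$. By eq.~(\ref{eq:main}), $\E[\mathcal S(0)\,\omega(1)] = \sigma_+$. This proves eq.~(\ref{eq:asym}).

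\section{Some comparisons to earlier calculations}
\label{sec:compare}

In this section, we use a fixed coupling, omit the hard splittings, and veto radiation in a rapidity interval of width $\Delta Y$.

\subsection{Quark scattering by color singlet exchange}

For forward quark scattering with singlet exchange, each outgoing quark is a beam parton that forms a singlet with an incoming quark. The color rotations cancel in eq.~(\ref{eq:omega}), leaving $\sigma = \E\,PY(0)$.

Keep two Glauber exchanges and one wide angle emission. At this order, $\Delta = M_g-M_h$ is a Brownian motion that starts from zero at $t=L$, and $\E[1-\mathcal S(t')] = 2N\ab\,\Delta Y\,(L-t')$. For $t<t'$, eq.~(\ref{eq:GG}) then gives $\E\,P[\Delta(t)\Delta(t')] = 2C_\LF\ab\,\Delta Y\,(L-t')$. Inserting eq.~(\ref{eq:Y1}) in eq.~(\ref{eq:PY}), we find
\begin{equation}
\begin{split}
\sigma-1 ={}& -8\pi^2\ab^3C_\LF\,\Delta Y\int_0^L\!dt'\,(L-t')\int_0^{t'}\!dt\;e^{-N\ab(t'^2-t^2)}
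\\
={}& -\frac{4C_\LF}{3\pi}\,\as^3L^3\,\Delta Y\;{}_2F_2\big(1,1;2,\tfrac52;-w\big)\;.
\end{split}
\end{equation}
This agrees with eq.~(21) of ref.~\cite{BNS} for all $w$. The $(\ln w)/w$ behavior found there, and the suppression of further exchanges found in ref.~\cite{RG}, concern the term linear in wide angle emission. Eqs.~(\ref{eq:bound}) and (\ref{eq:asym}) control the whole sum.

\subsection{The Drell-Yan process}

If we drop the non-global logarithms, a singlet pair in representation $R$ along the beams has gap probability $s_R = \exp(-2\ab\,C_R\,\Delta Y L)$. For the Drell-Yan process, $\sigma_0 = s_\LF$. To find $\sigma_+$, we decompose the product of the fundamental and adjoint representations as $\LF\oplus R_+\oplus R_-$. Each term has weight $\dim R/[N(N^2-1)]$. The logarithmic term in eq.~(\ref{eq:asym}) becomes
\begin{equation}
\label{eq:DY}
-\frac{\pi}{2N^4}\,\as\ln\frac1\as\,\sum_\pm\dim R_\pm\,\big(s_\LF-s_{R_\pm}\big)\;.
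\end{equation}

We compare this to eq.~(14) of ref.~\cite{DFMN}, which is an integral over the times $t<t'$ of two exchanges. In our notation, its integrand for $\ab^{-1/2}\ll t,t'\ll\ab^{-1}$ reduces to
\begin{equation}
-\frac{2\pi^2\ab^2}{N^3}\,e^{-N\ab(t'^2-t^2)}\sum_\pm\dim R_\pm\,\big(s_\LF-s_{R_\pm}\big)\;.
\end{equation}
The two integrations give a factor $\ln(1/\as)/(4N\ab)$, reproducing eq.~(\ref{eq:DY}). Eq.~(\ref{eq:asym}) shows in addition that further Glauber exchanges leave this term unchanged. It also shows that one includes all non-global logarithms by replacing each $s_R$ by the full gap probability for that representation, calculated without the phase.

\subsection{Gluon fusion}

For $\mathrm{gg}\to\mathrm H$, we have $\sigma_0 = \E\,\mathcal S$ and $\sigma_+ = \E\,\mathcal S^2$. For $N=3$,
\begin{equation}
\label{eq:higgs}
\sigma = \E\,\mathcal S-\frac{3\pi}{4}\,\as\ln\frac1\as\;\big(\E\,\mathcal S-\E\,\mathcal S^2\big)+\cO(\as)\;.
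\end{equation}
Both averages can be taken over the Wilson line ensembles of ref.~\cite{HU2}.

At small $\as L$ the logarithmic term is negative, since $\sigma_0-\sigma_+\approx2N\ab\,\Delta YL$. On the other hand, $\sigma_+$ is a sum of nonnegative gap probabilities, one for each representation in $8\otimes8$. The singlet has weight $1/64$ and does not radiate, so $\sigma_+\ge1/64$. The logarithmic term is therefore \emph{positive} whenever $\sigma_0<1/64$. The numerical results of ref.~\cite{HU2} show $\sigma_0$ falling toward zero at large $\as L$. In that region the logarithmic term has changed sign and is not Sudakov suppressed. An expansion to first order in wide angle emission cannot show this.

\section{Conclusions}
\label{sec:conclusions}

We have solved a density matrix parton shower by evolving the observable instead of the state. The solution keeps color, spin and the Glauber phase exactly. Its weights are bounded by one, and its cost, eq.~(\ref{eq:cost}), is polynomial in the multiplicity, the size of the grid and the inverse of the error.

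The same equation determines the combined effect of super-leading and non-global logarithms. At fixed $\as L$, the individual super-leading terms $\as^{n+3}L^{2n+3}$ grow like $\as^{-n}$. Nevertheless, their sum together with all other Glauber terms goes to zero. For soft evolution of a real hard process, it is of order $\as\ln(1/\as)$, with a coefficient fixed by two gap probabilities that contain no phase.

These results have definite limits. The method calculates the generating functional (\ref{eq:sigma}) and does not produce individual events. Its error bound is absolute, so very small probabilities need many runs. It does not include the recoil scheme or the virtuality ordering of \textsc{Deductor}. The results of section~\ref{sec:SLL} are statements about the leading order evolution equation defined there. They are also asymptotic, while $\as L^2$ is of order one at LHC scales. For predictions at those scales one should use the algorithm of section~\ref{sec:cost}, which we have not implemented.

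\end{document}
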